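\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\one}{\mathbf 1}
\newcommand{\jb}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of Lannes' estimates for pseudodifferential
operators of limited smoothness and their commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lannes' estimates of Kato--Ponce and
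Calder\'on--Coifman--Meyer type for pseudodifferential operators whose
symbols have Sobolev regularity in $x$. On a dyadic shell, such an
operator is a superposition of multiplications and translations. By
Taylor's formula, the main part of the remainder in the symbolic
calculus has the same form, so that one product estimate controls both.
The proof needs fewer derivatives of the symbols than the original one.
We also show by examples that some variants stated by Lannes fail.
\end{abstract}

\noindent\emph{Key words:} pseudodifferential operators, tame estimates,
commutator estimates.

%======================================================================
\section{Introduction}

\subsection{General setting and description of the results}

Let $a$ and $b$ be smooth symbols of orders $m_1$ and $m_2$, and let
$m=m_1+m_2$. The classical calculus says that $\Op(a)$ has order $m_1$ on
the Sobolev scale and that, for $n\in\N=\{0,1,\dots\}$, the remainder
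\begin{equation}\label{defR}
 R(a,b):=\Op(a)\Op(b)-\Op(a\sharp_nb),\qquad
 a\sharp_nb:=\sum_{|\alpha|\le n}\frac{(-i)^{|\alpha|}}{\alpha!}\,
 \partial_\xi^\alpha a\,\partial_x^\alpha b,
\end{equation}
has order $m-n-1$. Commutators are governed by the same remainder: with
$\{a,b\}_n:=a\sharp_nb-b\sharp_na$,
\begin{equation}\label{comm}
 [\Op(a),\Op(b)]-\Op(\{a,b\}_n)=R(a,b)-R(b,a).
\end{equation}
In nonlinear problems such as water waves, the symbols depend on the
unknown. They then have only Sobolev regularity in $x$, and they may be
singular at $\xi=0$. Iterative schemes call for bounds that are explicit
and tame in the symbols.

Calculi with Sobolev coefficients were built by Beals and Reed \cite{BR}
and by Marschall \cite{Ma1,Ma2}. For a function $b=b(x)$, tame commutator
estimates are due to Kato and Ponce \cite{KP} and Taylor \cite{Ta}; see Li
\cite{Li} for later refinements, and D'Ancona \cite{DA} for a short proof
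of a related estimate for $|D|^s$, $0<s<2$. Explicit tame bounds for
general $a$, $b$ and $n$ were obtained by Lannes \cite{L}, whose main
results are the estimates of Kato--Ponce type
\cite[Ths.~3 and 7]{L}.\footnote{All references to \cite{L}, including the
corrections, concern the arXiv text.} We know of no other proof in this
generality. The purpose of this note is to give a simpler one. Below,
$t_0>d/2$, and the seminorms, defined in Section~\ref{sectsymb}, are
dominated by those of \cite{L}.

\medskip\noindent
\textbf{Action on Sobolev spaces} (Theorem~\ref{thA}). For $s>-t_0$ and
$r\ge0$,
\[
 |\Op(a)u|_{H^s}\lesssim M_\ka(a)|u|_{H^{s+m_1}}
 +\|a\|_{s+r}|u|_{H^{m_1+t_0-r}}.
\]
\textbf{Composition and commutators} (Theorems~\ref{thB}--\ref{thE}). For
$s>\max\{-t_0,-t_0-m_1\}$ and $\nu\ge\max\{m_1,n\}$,
\[
 |R(a,b)u|_{H^s}\lesssim\|a\|_{\max\{s,t_0\},n}
 \Big(M_\ka(\nabla^{n+1}b)|u|_{H^{s+m-n-1}}
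 +\|b\|_{s+\nu}|u|_{H^{m+t_0-\nu}}\Big).
\]
The smallest $\nu$ gives the Kato--Ponce form, and $\nu=t_0+n+1-s$ gives
the Calder\'on--Coifman--Meyer form. The same argument yields the versions
that involve only $\nabla^{n+1}b$, that are tame in both symbols, or that
use $|u|_\infty$ when $b$ is a function.

\medskip
These results contain Theorems 1, 3, 5.ii, 6, 7 and 8 of \cite{L}, with
two necessary amendments. Theorem 7.i.ter requires $m_1>-2t_0-1$, which
just says that the range of Theorem 7.i is not empty, and a subscript $n$
is missing in Theorem 8. The other theorems of \cite{L} are variants with
a sup norm on $u$. We prove Theorem 5.i for $s\le1$; it is false for
$s>1$, and Theorems 2 and 4 are false as stated.
Appendix~\ref{app} justifies all these restrictions and is not used
elsewhere.

The proof in \cite{L} splits each symbol into four or five components and
the remainder into five to seven terms. It uses the expansion into
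elementary symbols \cite{CM}, Hwang's $L^2$ theorem, a quantitative form
of Meyer's composition theorem, and a comparison between the
paradifferential symbol of a product and the product of the
paradifferential symbols. None of this is needed here. At frequency $\la$
we write
\[
 \Op(a)v(x)=\la^{m_1}\int k_\la(x,y)\,v(x-y/\la)\,dy .
\]
Composing with $\Op(b)$ translates $b$ by $y/\la$, and subtracting
$\Op(a\sharp_nb)$ removes the Taylor polynomial of this translate. Thus
the main part of $R(a,b)$ is an integral against \emph{the same kernel},
and the estimate that bounds $\Op(a)$ bounds it too. The rest follows from
the product law in $H^s$ and the triangle inequality.

The ingredients are classical. Cutting the $x$-frequencies of a symbol at
the size of $|\xi|$ is due to Bony and Meyer \cite{Bo,Me}, and as in
\cite{L} we use cancellation only in the low part. The weighted
Cauchy--Schwarz bound for kernels goes back at least to H\"ormander
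\cite{Ho}; for its use with pseudodifferential operators see
\cite{Ma1,Jo}, and see \cite{St} for related $L^2$ bounds. Taylor's
formula under a kernel is the usual way to commute a frequency cut-off
with a function \cite[Lemma~2.97]{BCD}. Our contribution is the reduction
of Lannes' theorems to these facts.

Section~\ref{sectsymb} introduces the symbols and their kernels,
Section~\ref{sectoper} treats one operator, and Section~\ref{sectcomm}
treats compositions and commutators.

\medskip\noindent
\textbf{Notations.} \textbf{i.} We set $\ka:=\lfloor d/2\rfloor+1$, so that
$d/2<\ka\le d$. The numbers $t_0,s_0>d/2$ are arbitrary, and
$u\in\mathcal S(\R^d)$.\\
\textbf{ii.} The $L^p$ norm is $|\cdot|_p$, the spectrum of $f$ is the
support of $\hat f$, and $\tau_hf:=f(\cdot-h)$. The term $\one_{s>t}X$ is
$X$ if $s>t$ and $0$ otherwise.\\
\textbf{iii.} Implicit constants depend only on $d$, the fixed cut-offs,
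and the orders and regularity indices. An estimate is asserted whenever
its right-hand side is finite.

\subsection{Brief reminder on dyadic decompositions and products}

Fix $\psi\in C_0^\infty(\R^d)$ equal to $1$ for $|\xi|\le1$ and to $0$ for
$|\xi|\ge2$. The letters $\la,\La$ range over $\{1,2,4,\dots\}$. We write
$u=\sum_\la u_\la$, with $u_1:=\psi(D)u$ and
$u_\la:=(\psi(D/\la)-\psi(2D/\la))u$ for $\la\ge2$. Put
\[
 P_\la:=\psi(16D/\la),\quad Q_\la:=1-P_\la,\quad
 \cC_1:=\{|\xi|\le3\},\quad
 \cC_\la:=\{\la/3\le|\xi|\le3\la\}\ \ (\la\ge2).
\]
The spectrum of $P_\la f$ lies in $\{|\eta|\le\la/8\}$ and that of
$Q_\la f$ in $\{|\eta|\ge\la/16\}$. The $\la/8$-neighbourhood of the
spectrum of $u_\la$ lies in $\cC_\la$. The operator $\nabla^jP_\la$ is a
convolution with a function of $L^1$ norm $\lesssim\la^j$. We use the
standard inequalities \cite[Ch.~2]{BCD}
\begin{equation}\label{LP}
 \big\|\la^s|u_\la|_2\big\|_{\ell^2}\lesssim|u|_{H^s},\qquad
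 \Big|\sum_\la f_\la\Big|_{H^s}\lesssim\big\|\la^s|f_\la|_2\big\|_{\ell^2}.
\end{equation}
The first holds for all $s$. The second holds if each $f_\la$ has spectrum
in $\{|\xi|\le4\la\}$, and either $s>0$ or this spectrum avoids
$\{|\xi|<\la/5\}$ for all $\la\ge2$. By Cauchy--Schwarz,
\begin{equation}\label{l1}
 \sum_\la\la^{t}|c_\la|\lesssim\|\la^{t_0}c_\la\|_{\ell^2}\qquad(t<t_0).
\end{equation}

\begin{lem}\label{lemprod}
Let $t>d/2$ and $s\ge-t$. Then
\begin{equation}\label{prod}
 |fg|_{H^s}\lesssim|f|_{H^t}|g|_{H^s}+\one_{s>t}|f|_{H^s}|g|_{H^t}.
\end{equation}
If $f$ has spectrum in $\{|\xi|\le3\la\}$ and $r\ge0$, then
\begin{equation}\label{high}
 |f\,Q_\la g|_{H^s}\lesssim\la^{t-r}|f|_2\,|g|_{H^{s+r}}.
\end{equation}
\end{lem}

\begin{proof}
For $s\ge t$, \eqref{prod} follows from
$\jb{\xi+\eta}^s\lesssim\jb\xi^s+\jb\eta^s$, Young's inequality and
$|\hat f|_1\lesssim|f|_{H^t}$. Multiplication by $f$ is therefore bounded
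on $H^t$, by duality on $H^{-t}$, and by interpolation in between. For
\eqref{high}, insert in \eqref{prod} the bounds
$|f|_{H^{s'}}\lesssim\la^{s'}|f|_2$ for $s'\ge0$ and
$|Q_\la g|_{H^{s'}}\lesssim\la^{s'-s-r}|g|_{H^{s+r}}$ for $s'\le s+r$.
\end{proof}

%======================================================================
\section{Symbols}\label{sectsymb}

For a symbol $\sigma(x,\xi)$ of order $m$, let
$\Op(\sigma)u(x)=(2\pi)^{-d}\int e^{ix\cdot\xi}\sigma(x,\xi)\hat u(\xi)\,d\xi$
and
\[
 N_{l,s}(\sigma):=\sup_{|\beta|\le l,\ |\xi|\ge1/4}
 \jb\xi^{|\beta|-m}|\partial_\xi^\beta\sigma(\cdot,\xi)|_{H^s},\qquad
 N^\lf_{l,s}(\sigma):=\sup_{|\beta|\le l,\ |\xi|\le1}
 |\partial_\xi^\beta\sigma(\cdot,\xi)|_{H^s}.
\]
Define $M_l$ and $M^\lf_l$ in the same way with $L^\infty$ in place of
$H^s$. Following \cite{L}, we write $\sigma\in\Gamma^m_{s_0}$ if
$N^\lf_{0,s_0}(\sigma)$ and all the $N_{l,s_0}(\sigma)$ are finite, and we
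call $\sigma$ \emph{$l$-regular} if it also belongs to
$W^{l,\infty}(\{|\xi|\le1\};H^{s_0})$. For symbols independent of $x$ we
replace every norm in $x$ by the absolute value; this defines the class
$\cM^m$ of Fourier multipliers. We abbreviate
\[
 \|\sigma\|_s:=N^\lf_{0,s}(\sigma)+N_{\ka,s}(\sigma),\qquad
 \|\sigma\|_{s,n}:=N^\lf_{n,s}(\sigma)+N_{n+1+\ka,s}(\sigma).
\]
Note that $M_l\lesssim N_{l,t_0}$. On symbols and kernels, $\nabla$,
$\tau_h$, $P_\la$ and $Q_\la$ act in the variable $x$.

\begin{rem}
Up to a factor $1/2$, Lannes' norms $\|\sigma\|_{H^s}$ and
$\|\sigma\|_{H^s_n}$ are $\|\sigma\|_s$ and $\|\sigma\|_{s,n}$ with $2\ka$
and $n+1+\ka+d$ derivatives in place of $\ka$ and $n+1+\ka$. His norm
$\|\sigma\|_{W^{k,\infty}_n}$ is equivalent to
$M_n^\lf(\sigma)+\sum_{j\le k}M_{n+1+\ka+d}(\nabla^j\sigma)$, and he uses
$M_d$ where we use $M_\ka$.
\end{rem}

Fix $\chi\in C_0^\infty(\{1/4<|\xi|<4\})$ equal to $1$ near
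$\{1/3\le|\xi|\le3\}$. The \emph{kernels} of $\sigma$ are
\[
 k_\la(x,y):=(2\pi)^{-d}\la^{-m}\int e^{iy\cdot\xi}\,\sigma(x,\la\xi)\chi(\xi)\,d\xi,
 \qquad\la\ge2 .
\]
We measure a bounded function $k(x,y)$ by
\[
 [k]_l:=\sup_x\Big(\int\jb y^{2l+2\ka}|k(x,y)|^2dy\Big)^{1/2},\qquad
 [k]_{l,s}:=\int\jb y^{l}|k(\cdot,y)|_{H^s}\,dy .
\]

\begin{lem}\label{lemker}
Let $\sigma\in\Gamma^m_{s_0}\cup\cM^m$ and $\la\ge2$. For $l\in\N$ and
$s\in\R$,
\begin{equation}\label{ker}
 [k_\la]_l\lesssim M_{l+\ka}(\sigma),\qquad
 [k_\la]_{l,s}\lesssim N_{l+\ka,s}(\sigma).
\end{equation}
If $v\in L^2$ has spectrum in $\cC_\la$ and the symbol $c$ is bounded on
$\R^d\times\cC_\la$, then
\begin{equation}\label{rep}
 \Op\big((-i)^{|\alpha|}(\partial_\xi^\alpha\sigma)\,c\big)v
 =\la^m\int k_\la(\cdot,y)\,(-y/\la)^\alpha\,\Op(c)\tau_{y/\la}v\,dy .
\end{equation}
\end{lem}

\begin{proof}
The $\xi$-derivatives of $\la^{-m}\sigma(\cdot,\la\xi)\chi(\xi)$ of order
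at most $l+\ka$ vanish for $|\xi|\ge4$. They are $O(M_{l+\ka}(\sigma))$ in
$L^\infty$ and $O(N_{l+\ka,s}(\sigma))$ in $H^s$. Plancherel's theorem at
fixed $x$ gives the first bound. Plancherel's theorem with values in $H^s$
gives
$\int\jb y^{2l+2\ka}|k_\la(\cdot,y)|_{H^s}^2dy\lesssim N_{l+\ka,s}(\sigma)^2$,
and the second bound follows by Cauchy--Schwarz, since $2\ka>d$.

Near $\cC_\la$ we have
$\sigma(x,\xi)=\la^m\int k_\la(x,y)e^{-iy\cdot\xi/\la}dy$. To obtain
\eqref{rep}, apply $(-i\partial_\xi)^\alpha$, multiply by
$(2\pi)^{-d}e^{ix\cdot\xi}c(x,\xi)\hat v(\xi)$ and integrate in $\xi$.
\end{proof}

\begin{rem}\label{remreg}
If $\sigma$ is $(l+\ka)$-regular, define $k_1$ with $\psi(\cdot/4)$ in
place of $\chi$. The same proof gives the lemma for $\la=1$ and
$|\alpha|\le l$, with $M+M^\lf$ and $N+N^\lf$ in place of $M$ and $N$. This
is used only in Section~\ref{sectfun}.
\end{rem}

%======================================================================
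\section{Operators}\label{sectoper}

By Cauchy--Schwarz in $y$,
\begin{equation}\label{CS}
 \Big|\int k(x,y)v(x,y)\,dy\Big|
 \le[k]_l\Big(\int\jb y^{-2l-2\ka}|v(x,y)|^2dy\Big)^{1/2}.
\end{equation}
Squaring and integrating in $x$, we get
\begin{equation}\label{L2}
 \Big|\int k(\cdot,y)v(\cdot,y)\,dy\Big|_2
 \lesssim[k]_l\,\sup_y\,\jb y^{-l}|v(\cdot,y)|_2 .
\end{equation}
The next proposition sums such integrals over all frequencies. It will
serve both for one operator and for the remainder \eqref{defR}.

\begin{prop}\label{propsum}
Let $s>-t_0$, $r\ge0$ and $l\in\N$. Let $k_\la$ be bounded functions with
$[k_\la]_l\le M$ and $[k_\la]_{l,s+r}\le N$. Suppose that
$|v_\la(\cdot,y)|_2\le c_\la\jb y^l$ and that $v_\la(\cdot,y)$ has spectrum
in $\cC_\la$; when $s>0$, spectrum in $\{|\xi|\le3\la\}$ suffices. Then
\[
 \Big|\sum_\la\int k_\la(\cdot,y)v_\la(\cdot,y)\,dy\Big|_{H^s}
 \lesssim M\|\la^sc_\la\|_{\ell^2}+N\|\la^{t_0-r}c_\la\|_{\ell^2}.
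\]
\end{prop}

\begin{proof}
Write $k_\la=P_\la k_\la+Q_\la k_\la$. By Minkowski's inequality
$[P_\la k_\la]_l\lesssim M$, so $\int(P_\la k_\la)v_\la\,dy$ has $L^2$ norm
$\lesssim Mc_\la$ by \eqref{L2}. Multiplication by $P_\la k_\la$ moves the
spectrum by at most $\la/8$, so \eqref{LP} applies and gives the first
term. If $k_\la$ does not depend on $x$, then $Q_\la k_\la=0$. Otherwise,
choose $t$ with $\max\{d/2,-s\}<t<t_0$. By \eqref{high},
\[
 \int|Q_\la k_\la(\cdot,y)\,v_\la(\cdot,y)|_{H^s}\,dy\lesssim N\la^{t-r}c_\la,
\]
and \eqref{l1} gives the second term.
\end{proof}

Now let $\sigma\in\Gamma^m_{s_0}$ and let $v\in L^2$ have spectrum in
$\cC_\la$. For $\la=1$ no kernel is needed. Multiplication by
$e^{ix\cdot\xi}$ is bounded on $H^s$ uniformly in $|\xi|\le3$, and
$|\hat v|_1\lesssim|v|_2$, so Minkowski's inequality in the definition of
$\Op(\sigma)$ gives
\begin{equation}\label{low}
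 |\Op(\sigma)v|_{H^s}\lesssim\sup_{|\xi|\le3}|\sigma(\cdot,\xi)|_{H^s}\,|v|_2
 \qquad(\la=1,\ s\in\R).
\end{equation}
Put $\sigma^{(1)}:=\sigma$ and $\sigma^{(\la)}:=Q_\la\sigma$ for
$\la\ge2$. Then, for $t>d/2$, $s\ge-t$ and $r\ge0$,
\begin{align}
 |\Op(\sigma)v|_2&\lesssim\la^mM_\ka(\sigma)|v|_2&&(\la\ge2),\label{block1}\\
 |\Op(\sigma^{(\la)})v|_{H^s}&\lesssim\la^{m+t-r}\|\sigma\|_{s+r}|v|_2&&(\la\ge1).
 \label{block2}
\end{align}
Indeed, for $\la\ge2$ use Lemma~\ref{lemker} with $\alpha=0$ and $c=1$,
followed by \eqref{L2} and \eqref{high} respectively; the kernel of
$Q_\la\sigma$ is $Q_\la k_\la$. For $\la=1$ use \eqref{low}.

\begin{theo}\label{thA}
Let $\sigma\in\Gamma^m_{s_0}$, $s>-t_0$ and $r\ge0$. Then
\[
 |\Op(\sigma)u|_{H^s}\lesssim M_\ka(\sigma)|u|_{H^{s+m}}
 +\|\sigma\|_{s+r}|u|_{H^{m+t_0-r}}.
\]
\end{theo}

\begin{proof}
Use \eqref{low} for $u_1$. For the sum over $\la\ge2$, use
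Lemma~\ref{lemker} and Proposition~\ref{propsum} with $l=0$ and
$v_\la(\cdot,y)=\la^m\tau_{y/\la}u_\la$.
\end{proof}

The choice $r=\max\{t_0-s,0\}$ gives both estimates of \cite[Th.~1]{L}. In
particular,
\begin{equation}\label{action}
 |\Op(\sigma)u|_{H^s}\lesssim\|\sigma\|_{t_0}|u|_{H^{s+m}}
 +\one_{s>t_0}\|\sigma\|_s|u|_{H^{t_0+m}}\qquad(s>-t_0).
\end{equation}
This bound extends by density to $u\in H^{s+m}$, and it is obvious for
$\sigma\in\cM^m$.

%======================================================================
\section{Composition and commutator estimates}\label{sectcomm}

In this section $m_1,m_2\in\R$, $n\in\N$, $m:=m_1+m_2$ and
$\mu:=\max\{m_1,n\}$. We assume that
\[
 a\in\Gamma^{m_1}_{s_0}\cup\cM^{m_1}\ \text{ is $n$-regular},\qquad
 b\in\Gamma^{m_2}_{s_0+\mu+1},
\]
and $k_\la$ denotes the kernels of $a$. By \eqref{action} with $t_0=s_0$,
the operator $R(a,b)$ is continuous from $\mathcal S$ to $L^2$. We may
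therefore assume in all proofs that $u$ has compact spectrum. Since
$b=P_\la b+b^{(\la)}$ for $\la\ge2$,
\begin{equation}\label{split}
 R(a,b)u=f_1-f_2+\Op(a)f_3,
\end{equation}
with the finite sums
\[
 f_1:=\sum_{\la\ge2}R(a,P_\la b)u_\la,\qquad
 f_2:=\sum_{\la\ge1}\Op(a\sharp_nb^{(\la)})u_\la,\qquad
 f_3:=\sum_{\la\ge1}\Op(b^{(\la)})u_\la .
\]

\begin{prop}\label{propkey}
Let $s>\max\{-t_0,-t_0-m_1\}$, $\nu\ge\mu$, $r\ge0$ and $j\in\{0,n+1\}$.
Then
\begin{align}
 |f_1|_{H^s}&\lesssim M_{n+1+\ka}(a)M_\ka(\nabla^{n+1}b)|u|_{H^{s+m-n-1}}
 +\|a\|_{s+r,n}M_\ka(\nabla^jb)|u|_{H^{m+t_0-r-j}},\label{f1}\\
 |f_2|_{H^s}&\lesssim\big(\|a\|_{t_0,n}\|b\|_{s+\nu}
 +\one_{s>t_0}\|a\|_{s,n}\|b\|_{t_0+\nu}\big)|u|_{H^{m+t_0-\nu}},\label{f2}\\
 |f_3|_{H^{s+m_1}}&\lesssim\|b\|_{s+\nu}|u|_{H^{m+t_0-\nu}}.\label{f3}
\end{align}
\end{prop}

\begin{proof}
Choose $t$ with $\max\{d/2,-s,-s-m_1\}<t<t_0$.

\smallskip\noindent
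$\bullet$ \textbf{Control of $f_1$.} The function $\Op(P_\la b)u_\la$ is in
$L^2$ and has spectrum in $\cC_\la$, so \eqref{rep} applies to both terms
of $R(a,P_\la b)u_\la$. Since $\tau_h\Op(c)=\Op(\tau_hc)\tau_h$, it gives
\begin{equation}\label{taylor}
 R(a,P_\la b)u_\la=\int k_\la(\cdot,y)v_\la(\cdot,y)\,dy,\qquad
 v_\la(\cdot,y):=\la^{m_1}\Op(\rho_{y/\la})\tau_{y/\la}u_\la,
\end{equation}
where
\[
 \rho_h:=\tau_hP_\la b-\sum_{|\alpha|\le n}\frac{(-h)^\alpha}{\alpha!}\,
 \partial_x^\alpha P_\la b .
\]
The function $v_\la(\cdot,y)$ also has spectrum in $\cC_\la$. Taylor's
formula in $x$ gives
$M_\ka(\rho_h)\lesssim|h|^{n+1}M_\ka(\nabla^{n+1}P_\la b)$, so by
\eqref{block1}
\[
 |v_\la(\cdot,y)|_2\lesssim c_\la|y|^{n+1},\qquad
 c_\la:=\la^{m-n-1}M_\ka(\nabla^{n+1}P_\la b)|u_\la|_2
 \lesssim\la^{m-j}M_\ka(\nabla^jb)|u_\la|_2 .
\]
Proposition~\ref{propsum} with $l=n+1$ and \eqref{ker} now give
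\eqref{f1}; for its first term we use the last bound with $j=n+1$.

\smallskip\noindent
$\bullet$ \textbf{Control of $f_2$.} Let $K$ be the quantity in
parentheses in \eqref{f2}. By \eqref{l1} it suffices to show that
\begin{equation}\label{f2la}
 |\Op(a\sharp_nb^{(\la)})u_\la|_{H^s}\lesssim K\la^{m+t-\nu}|u_\la|_2 .
\end{equation}
For $\la=1$ this follows from \eqref{low} and the product law \eqref{prod}
with exponent $t_0$. For $\la\ge2$, \eqref{rep} gives
\begin{equation}\label{f2rep}
 \Op(a\sharp_nb^{(\la)})u_\la=\sum_{|\alpha|\le n}\frac{\la^{m_1-|\alpha|}}{\alpha!}
 \int(-y)^\alpha k_\la(\cdot,y)\,
 \Op(\partial_x^\alpha b^{(\la)})\tau_{y/\la}u_\la\,dy .
\end{equation}
By \eqref{block2} with $r=\nu-|\alpha|$, we have for $s'\in\{s,t_0\}$
\[
 |\Op(\partial_x^\alpha b^{(\la)})\tau_{y/\la}u_\la|_{H^{s'}}
 \lesssim\la^{m_2+|\alpha|+t-\nu}\|b\|_{s'+\nu}|u_\la|_2 .
\]
The same product law under the integral and \eqref{ker} give \eqref{f2la}.

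\smallskip\noindent
$\bullet$ \textbf{Control of $f_3$.} By \eqref{block2} with $r=\nu-m_1$,
the term of index $\la$ has $H^{s+m_1}$ norm
$\lesssim\la^{m+t-\nu}\|b\|_{s+\nu}|u_\la|_2$. Sum with \eqref{l1}.
\end{proof}

The main estimate is now a matter of choosing the parameters.

\begin{theo}\label{thB}
Let $s>\max\{-t_0,-t_0-m_1\}$ and $\nu\ge\mu$. Then
\begin{equation}\label{main}
 |R(a,b)u|_{H^s}\lesssim\|a\|_{\max\{s,t_0\},n}
 \Big(M_\ka(\nabla^{n+1}b)|u|_{H^{s+m-n-1}}
 +\|b\|_{s+\nu}|u|_{H^{m+t_0-\nu}}\Big).
\end{equation}
If moreover $s\le t_0+1$ and $s+m_1\le t_0+n+1$, then
\begin{equation}\label{CCM}
 |R(a,b)u|_{H^s}\lesssim\|a\|_{t_0+1,n}\|b\|_{t_0+n+1}|u|_{H^{s+m-n-1}}.
\end{equation}
\end{theo}

\begin{proof}
In \eqref{split}, use \eqref{f1} with $j=n+1$ and $r=\max\{t_0-s,0\}$,
then \eqref{f2}, and finally \eqref{action} with \eqref{f3}. This gives
\eqref{main}. The two extra conditions say that $\nu:=t_0+n+1-s$ satisfies
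$\nu\ge\mu$, and this choice gives \eqref{CCM}.
\end{proof}

\subsection{Commutators with Fourier multipliers}

If $a\in\cM^{m_1}$, then $\Op(b)a(D)=\Op(ab)=\Op(b\sharp_na)$, so the
operator in \eqref{comm} is $R(a,b)$.

\begin{theo}\label{thC}
Let $a\in\cM^{m_1}$, $s>\max\{-t_0,-t_0-m_1\}$ and $\nu\ge\mu$.\\
\textbf{\upshape i.} With $C(a):=M_{n+1+\ka}(a)+M^\lf_n(a)$,
\begin{multline*}
 \big|[a(D),\Op(b)]u-\Op(\{a,b\}_n)u\big|_{H^s}\\
 \lesssim C(a)\Big(M_\ka(\nabla^{n+1}b)|u|_{H^{s+m-n-1}}
 +\|b\|_{s+\nu}|u|_{H^{m+t_0-\nu}}\Big).
\end{multline*}
\textbf{\upshape ii.} If $a$ is $(n+1)$-regular, the same holds with
$\|\nabla^{n+1}b\|_{s+\nu-n-1}$ in place of $\|b\|_{s+\nu}$ and
$C'(a):=M_{n+1+\ka}(a)+M^\lf_{n+1}(a)$ in place of $C(a)$.
\end{theo}

\begin{proof}
Part i is \eqref{main}. For part ii, recall that \eqref{f2} and \eqref{f3}
were proved term by term. In the terms with $\la\ge2$ we may replace $b$
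by $Q_1b$, because $Q_\la Q_1=Q_\la$. Since
$\|Q_1b\|_{s+\nu}\lesssim\|\nabla^{n+1}b\|_{s+\nu-n-1}$, this settles
$R(a,b)(u-u_1)$. Next, $R(a,b)u_1=\Op(\rho)u_1$, where the Fourier
transform of $\rho$ in $x$ is
\[
 \hat\rho(\eta,\xi)=\Big(a(\xi+\eta)-\sum_{|\alpha|\le n}
 \frac{\eta^\alpha}{\alpha!}\,\partial^\alpha a(\xi)\Big)\hat b(\eta,\xi).
\]
For $|\xi|\le3$ the factor in parentheses is
$O\big(C'(a)|\eta|^{n+1}\jb\eta^{\mu-n-1}\big)$: use Taylor's formula if
$|\eta|\le1$, and bound each term separately if $|\eta|\ge1$. We conclude
with \eqref{low}.
\end{proof}

With $\nu=\mu$ this gives both parts of \cite[Th.~3]{L}. With
$\nu=t_0+n+1-s$ it gives both parts of \cite[Th.~6]{L}, since
$M_\ka(\nabla^{n+1}b)\lesssim\|\nabla^{n+1}b\|_{t_0}$. The regularity of
$b$ at $\xi=0$ assumed there in part ii is not needed.

\subsection{Composition and commutators of two operators of limited
regularity}

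For $a\in\Gamma^{m_1}_{s_0}$, estimate \eqref{main} with $\nu=\mu$ contains
\cite[Th.~7.i.bis]{L}, in which $s\le t_0+1$ and the prefactor is the
larger norm $\|a\|_{H_n^{t_0+\mu+1}}$. Another choice of parameters gives
a bound that is tame in both symbols.

\begin{theo}\label{thD}
Let $s>\max\{-t_0,-t_0-m_1\}$ and $m_1>-2t_0-1$; the latter condition is
automatic if $s\le t_0+1$. Then
\begin{multline*}
 |R(a,b)u|_{H^s}\lesssim M_{n+1+\ka}(a)M_\ka(\nabla^{n+1}b)|u|_{H^{s+m-n-1}}\\
 +\Big(\|a\|_{t_0+1,n}\|b\|_{s+\mu}+\|a\|_{s+\mu,n}\|b\|_{t_0}
 +\one_{s>t_0+1}\|a\|_s\|b\|_{t_0+1+\mu}\Big)|u|_{H^{m+t_0-\mu}}.
\end{multline*}
\end{theo}

\begin{proof}
Use Proposition~\ref{propkey} with $j=0$ and $r=\nu=\mu$. For $f_1$, note
that $M_\ka(b)\lesssim\|b\|_{t_0}$. For $f_2$ with $s>t_0$, the pair
$(s,t_0+\mu)$ is a convex combination of $(t_0,s+\mu)$ and $(s+\mu,t_0)$.
The seminorms are log-convex in the Sobolev index, so
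\[
 \|a\|_{s,n}\|b\|_{t_0+\mu}
 \le\|a\|_{t_0,n}\|b\|_{s+\mu}+\|a\|_{s+\mu,n}\|b\|_{t_0}.
\]
Finally, \eqref{action} with $t_0+1$ in place of $t_0$ gives
\[
 |\Op(a)f_3|_{H^s}\lesssim\|a\|_{t_0+1}|f_3|_{H^{s+m_1}}
 +\one_{s>t_0+1}\|a\|_s|f_3|_{H^{t_0+1+m_1}}.
\]
Apply \eqref{f3} at the indices $s$ and $t_0+1$. The second is allowed
because $m_1>-2t_0-1$.
\end{proof}

This gives parts i and i.ter of \cite[Th.~7]{L}. There the pair $(b,a)$
also satisfies our standing assumptions, so \eqref{comm} gives part ii. In
the same way, \eqref{CCM} gives
\begin{multline*}
 \big|[\Op(a),\Op(b)]u-\Op(\{a,b\}_n)u\big|_{H^s}\\
 \lesssim\big(\|a\|_{t_0+1,n}\|b\|_{t_0+n+1}
 +\|b\|_{t_0+1,n}\|a\|_{t_0+n+1}\big)|u|_{H^{s+m-n-1}}
\end{multline*}
when $-t_0<s\le t_0+1$ and $-t_0<s+m_j\le t_0+n+1$ for $j=1,2$. This is
\cite[Th.~8]{L} with the constant
$\|a\|_{H_n^{t_0+n+1}}\|b\|_{H_n^{t_0+n+1}}$. The second subscript $n$,
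which is absent in \cite{L}, can be dropped if $n=0$, since
$1+\ka\le2\ka$. It cannot be dropped if $n\ge1$ (Appendix~\ref{app}).

\subsection{Commutators with a function}\label{sectfun}

There remain the estimates with $|u|_\infty$. Here $b=b(x)$ and $m_2=0$,
so the operator in \eqref{comm} is again $R(a,b)$.

\begin{theo}\label{thE}
Let $b=b(x)$, $m_1>n$ and $0\le s\le t_0$. Suppose that $a$ is
$(n+1+\ka)$-regular, and put
$A:=N_{n+1+\ka,t_0}(a)+N^\lf_{n+1+\ka,t_0}(a)$. Then
\[
 |R(a,b)u|_{H^s}\lesssim A\big(|\nabla^{n+1}b|_\infty|u|_{H^{s+m_1-n-1}}
 +|\nabla^{n+1}b|_{H^{s+m_1-n-1}}|u|_\infty\big).
\]
\end{theo}

\begin{proof}
Put $\theta:=m_1-n-1>-1$ and $B:=|\nabla^{n+1}b|_{H^{s+\theta}}$. By
Remark~\ref{remreg} we can treat $\la=1$ like the other frequencies: in
\eqref{split} we take $b^{(1)}=Q_1b$ and include $R(a,P_1b)u_1$ in $f_1$.
The proof of \eqref{f1} is unchanged, \eqref{block1} being trivial for the
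function $\rho_h$. With $j=n+1$ and $r=t_0-s$ it gives
$|f_1|_{H^s}\lesssim A|\nabla^{n+1}b|_\infty|u|_{H^{s+\theta}}$.

Write $Q_\la b=\sum_{\La\ge\la}\dot b_\La$, where
$\dot b_\La:=(P_{2\La}-P_\La)b$ has spectrum in
$\{\La/16\le|\eta|\le\La/4\}$, and set
\[
 F_\La:=\sum_{|\alpha|\le n}\La^{n+1-|\alpha|}|\partial^\alpha\dot b_\La| .
\]
Each $\La^{n+1-|\alpha|}\partial^\alpha\dot b_\La$ is a finite sum of terms
$\varphi(D/\La)\partial^\gamma b$, with $|\gamma|=n+1$ and
$\varphi\in C_0^\infty(\R^d\setminus\{0\})$ independent of $\La$. Hence
$|F_\La|_\infty\lesssim|\nabla^{n+1}b|_\infty$ and
$\|\La^{s+\theta}|F_\La|_2\|_{\ell^2}\lesssim B$.

\smallskip\noindent
$\bullet$ \textbf{Control of $f_3$.} We have
$f_3=\sum_\La\dot b_\La\,\psi(D/\La)u$ and $s+m_1>0$. So \eqref{LP} gives
$|f_3|_{H^{s+m_1}}\lesssim B|u|_\infty$, and \eqref{action} gives
$|\Op(a)f_3|_{H^s}\lesssim AB|u|_\infty$.

\smallskip\noindent
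$\bullet$ \textbf{Control of $f_2$ for $s>0$.} By \eqref{f2rep},
$f_2=\sum_{\la\le\La}\int k_\la v_{\la,\La}\,dy$, where
\[
 v_{\la,\La}(\cdot,y):=\la^{m_1}\sum_{|\alpha|\le n}
 \frac{(-y/\la)^\alpha}{\alpha!}\,\partial^\alpha\dot b_\La\,\tau_{y/\la}u_\la,
 \qquad
 |v_{\la,\La}|\le\jb y^n\,\frac{\la^{1+\theta}}{\La}\,F_\La\,|\tau_{y/\la}u_\la| .
\]
The spectrum of $v_{\la,\La}(\cdot,y)$ lies in $\{|\xi|\le3\La\}$. Fix the
ratio $J=\La/\la$ and apply Proposition~\ref{propsum} to the sum over
$\La$, with the kernels $k_{\La/J}$, $l=n$ and $r=t_0-s$. The resulting
bound is $J^{-1-\theta}AB|u|_\infty$, which is summable over dyadic $J$.

\smallskip\noindent
$\bullet$ \textbf{Control of $f_2$ for $s=0$.} Put
$U_\la:=(\int\jb y^{-2\ka}|\tau_{y/\la}u_\la|^2dy)^{1/2}$, and
$G(h):=\sum_\la\la^\theta h_\la^2$ for a sequence $h=(h_\la)$ of functions.
By \eqref{CS} and Young's inequality for sequences, we have pointwise
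\[
 |f_2|\lesssim A\sum_{\la\le\La}(\la/\La)^{1+\theta/2}\,
 \La^{\theta/2}F_\La\,\la^{\theta/2}U_\la\lesssim A\,G(F)^{1/2}G(U)^{1/2}.
\]
We claim that, for $(h,f)=(F,\nabla^{n+1}b)$ and for $(h,f)=(U,u)$,
\begin{equation}\label{GN}
 |G(h)|_2\lesssim|f|_\infty|f|_{H^\theta}.
\end{equation}
This gives
$|f_2|_2^2\lesssim A^2\big(|\nabla^{n+1}b|_\infty|u|_{H^\theta}\big)\big(B|u|_\infty\big)$,
which ends the proof.

In both cases $|h_\la|_\infty\lesssim|f|_\infty$ and
$\|\la^\theta|h_\la|_2\|_{\ell^2}\lesssim|f|_{H^\theta}$. If $\theta\ne0$,
then \eqref{GN} follows by integrating
\[
 G(h)^2\le2\sum_\la\la^\theta h_\la^2\sum_{\La:\ \La^\theta\le\la^\theta}
 \La^\theta h_\La^2\lesssim|f|_\infty^2\sum_\la\la^{2\theta}h_\la^2 .
\]
If $\theta=0$ we use two textbook facts \cite[\S6.1 and \S2.1]{Gr}. The
first is the Littlewood--Paley inequality
$\big|\sum_\la|\varphi(D/\la)f|^2\big|_2\lesssim|f|_4^2$ for
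$\varphi\in C_0^\infty(\R^d\setminus\{0\})$. Since
$|f|_4^2\le|f|_\infty|f|_2$, it proves \eqref{GN} for $F$. The second is
the maximal inequality $|w^*|_2\lesssim|w|_2$, where
$w^*:=\sup_\la\int\jb y^{-2\ka}|\tau_{y/\la}w|\,dy$. For $w\ge0$ they give
$\int G(U)w\le\int\sum_\la|u_\la|^2w^*\lesssim|u|_4^2|w|_2$, which proves
\eqref{GN} for $U$.
\end{proof}

Taking $n=0$ and $t_0+1$ in place of $t_0$ gives \cite[Th.~7.iii]{L},
whose constant controls $2\ka\ge1+\ka$ derivatives in $\xi$, including at
the origin. For $a\in\cM^{m_1}$ we can take $t_0$ arbitrarily large, which
gives \cite[Th.~5.ii]{L}.

\begin{rem}
For a multiplier $a$ of order $m_1>n$ that is only $n$-regular,
\cite[Th.~5.i]{L} asserts
\begin{equation}\label{5i}
 |R(a,b)u|_{H^s}\lesssim C(a)\big(|b|_{W^{n+1,\infty}}|u|_{H^{s+m_1-n-1}}
 +|b|_{H^{s+m_1}}|u|_\infty\big).
\end{equation}
This holds for $0\le s\le1$. Indeed, with $a':=\psi(2\,\cdot)a$,
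Theorem~\ref{thE} applies to $a-a'$, while
$|a'(D)(bu)|_{H^1}\lesssim C(a)|b|_2|u|_\infty$ and
$|\Op(a'\sharp_nb)u|_{H^1}\lesssim C(a)|b|_{W^{n+1,\infty}}|u|_{H^{s+m_1-n-1}}$
by Leibniz' rule.
\end{rem}

%======================================================================
\appendix
\section{Counterexamples}\label{app}

Fix a nonzero $g\in\mathcal S$ with spectrum in $\{|\xi|\le1/16\}$. Put
$g_{\pm\la}:=e^{\pm i\la x_1}g$ and $\zeta(\xi):=\psi(8(\xi-e_1))$. The
functions $\zeta(\cdot/\la)$, $\la\ge2$, have disjoint supports, contained
in $\{|\xi|>1\}$, and $\zeta(\cdot/\la)=1$ on the spectrum of $g_\la$. The
first and last examples are lacunary symbols in the style of Ching
\cite{Ch}.

\medskip\noindent
\textbf{Theorem 7.i.ter of \cite{L} for $m_1\le-2t_0-1$.} Let $m_2=0$ and
$s\ge t_0+1$; here $\mu=n$. With $E:=\{\La,\La/2,\dots,2^{1-N}\La\}$ and
$\La\ge2^N$, take
\[
 a=g_\La(x)\psi(8\xi),\qquad
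 b=\sum_{\la\in E}\la^{-t_0-n-1}g_{-\la}(x)\zeta(\xi/\la),\qquad
 u=\sum_{\la\in E}\la^{t_0+n+1}g_\la .
\]
Then $a\sharp_nb=0$ and $\Op(b)u=Ng^2$, so
$|R(a,b)u|_{H^s}\sim N\La^s$. With any fixed number of $\xi$-derivatives,
the $H^{s'}$ seminorms of $a$ and $b$ are $O(\La^{s'})$ and
$O(\max_E\la^{s'-t_0-n-1})$, and their $W_n^{n+1,\infty}$ norms are $O(1)$.
Also $|u|_{H^{m_1+t_0-n}}\lesssim\sqrt N$ and
$|u|_{H^{s+m_1-n-1}}\lesssim\sqrt N\La^s$. For $\La$ large in terms of $N$,
the right-hand side of Theorem~\ref{thD} is thus $O(\sqrt N\La^s)$, even
with Lannes' norms. The estimate fails as $N\to\infty$.

\medskip\noindent
\textbf{The subscript in Theorem 8 of \cite{L}.} Let $n\ge1$ and
$m_1=m_2=s=0$. Take $a=g(x)$, $b=g(x)\psi(8\xi)e^{iT\xi_1}$ and
$u=\tau_{Te_1}g$. As $T\to\infty$, the norm $\|b\|_{H^{t_0+n+1}}$ stays
bounded, $R(a,b)=0$, and $\Op(b)\Op(a)u$ stays bounded in $L^2$. But
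$\Op(b\sharp_na)u=g^2\sum_{j\le n}T^j\partial_1^jg/j!$ is unbounded.

\medskip\noindent
\textbf{Theorem 5.i of \cite{L} for $s>1$.} For $T\ge1$ take
$a=T^{-n}e^{iT|\xi|^2}\psi(8\xi)$, $b=g_\La$ and $u=e^{-iT|D|^2}g$. Then
$C(a)\lesssim1$ and $a(D)(bu)=0$. Let $T\to\infty$. Since
$|u|_\infty\to0$, the right-hand side of \eqref{5i} is eventually
$O(\La^{n+1})$. The left-hand side tends to
$\big|\sum_{|\alpha|=n}\partial^\alpha g_\La\,(2D)^\alpha g/\alpha!\big|_{H^s}$,
which is of size $\La^{s+n}$ for large $\La$. So \eqref{5i} forces
$s\le1$.

\medskip\noindent
\textbf{Theorems 2 and 4 of \cite{L}.} For $m,s>0$ and a symbol vanishing
for $|\xi|\le1$, the first of these theorems implies
\begin{equation}\label{false}
 |\Op(\sigma)u|_{H^s}\lesssim N_{2\ka,s+m}(\sigma)|u|_\infty
 +M_d(\sigma)|u|_{H^{s+m}}.
\end{equation}
Let $L:=2^{N(s+m)}$. For $2\le\la\le2^N$ put
$h_\la(x):=g((x-x_\la)/\ell_\la)$, where
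$\ell_\la^{d/2}=L\la^{-s-m}\ge1$ and the points $x_\la$ are so far apart
that $\sum_\la|h_\la|\le2|g|_\infty$. For $J\ge1$ take
\[
 \sigma=\sum_\la\la^me^{iJ\la x_1}h_\la(x)\zeta(\xi/\la),\qquad
 u=\sum_\la e^{i\la x_1}h_\la .
\]
Then $|u|_\infty+M_d(\sigma)\lesssim1$, $|u|_{H^{s+m}}\sim L\sqrt N$ and
$N_{2\ka,s+m}(\sigma)\lesssim LJ^{s+m}$. The function
$\Op(\sigma)u=\sum_\la\la^me^{i(J+1)\la x_1}h_\la^2$ has $H^s$ norm
$\sim LJ^s\sqrt N$. So \eqref{false} would give
$J^s\lesssim J^{s+m}N^{-1/2}+1$, which fails when $N\to\infty$ and then
$J\to\infty$.

For the second theorem take $a=i\xi_1$ and $n=0$, and define $b$ by
dividing the term of index $\la$ in $\sigma$ by $iJ\la$. Then
$R(a,b)u=\Op(\partial_{x_1}b)u$ equals $\Op(\sigma)u$ up to a relative
error $O(1/J)$ in $H^s$. The asserted bound is at most a constant times
$N_{2\ka,s+m+1}(b)|u|_\infty+M_d(\nabla b)|u|_{H^{s+m}}\lesssim L(J^{s+m}+\sqrt N)$,
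and the same contradiction follows.

These two failures come from the inequality
$\sum_p2^{2ps}N_{2\ka,0}(\varphi_p(D_x)\sigma)^2\lesssim N_{2\ka,s}(\sigma)^2$
in \cite[\S3]{L}, where $(\varphi_p)$ is a dyadic partition of unity. It
exchanges a sum with a supremum over $\xi$. It also enters the original
proofs of the theorems established above; our argument does not use it.

%======================================================================
\end{document}
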